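# Chaos and non-integrability of covariant hamiltonian spin dynamics in Kerr space-time

Claude

*Autonomous unpublished manuscript*

**Abstract**

The covariant hamiltonians of d'Ambrosi, Satish Kumar and van Holten are shown to be non-integrable in black-hole space-times. For every gravimagnetic ratio, every subextremal Kerr background and all sufficiently small non-zero spins, the equatorial motion contains a Smale horseshoe, and the full system has no complete set of commuting analytic constants of motion. With the Tulczyjew–Dixon constraint imposed, we prove chaos in Schwarzschild and non-integrability in Kerr space-time. This includes the exact pole-dipole equations and all bodies whose spin-induced quadrupole differs from that of a black hole. The splitting of the separatrix is obtained in closed form. The proofs use no numerical input and no ansatz for the constants of motion.

## 1 Spinning particles and integrability

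Geodesic motion around a Kerr black hole is integrable [1], and it is an old question how much of this order survives when the particle spins. A convenient setting is the hamiltonian scheme of d'Ambrosi, Satish Kumar and van Holten [2], which builds on work of Khriplovich [3]. They showed that each Killing vector gives a constant of motion, both for the minimal hamiltonian and in the presence of a gravitational Stern–Gerlach force. They did not decide whether enough further constants exist to integrate the motion.

The question has been approached from two sides. One approach constructs hidden constants order by order in the spin, under the Tulczyjew–Dixon constraint. Rüdiger's constants [4] give integrability at linear order [5]. They extend to quadratic order for the quadrupole of a black hole [6,7], and Ramond has recently extended them through quartic order for black-hole multipoles [8]. For other multipoles, and at quintic order, these works find that the constants fail. Those negative results concern particular candidates, assume an ansatz, or evaluate resonant averages numerically.

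The other approach looks for chaos directly. Suzuki and Maeda found it numerically in Schwarzschild space-time [9], and later computations treated Kerr space-time [10], small spins [11] and the minimal hamiltonian of ref. [2], see [12]. Closest to the present work, Kao and Cho [13] applied Melnikov's method [14,15] to the pole-dipole equations in Schwarzschild space-time. They integrated the spin perturbations and evaluated the Melnikov function numerically for four orbits. We know of no analytic proof of chaos or non-integrability for any of these systems.

In this letter we give such proofs. The following statements hold for the untruncated equations, for every value of the Stern–Gerlach coupling, every Kerr parameter $|a|<M$, and every sufficiently small non-zero spin.

- **A.** The system of ref. [2] has a hyperbolic periodic orbit with a transverse homoclinic orbit in the equatorial plane, and hence a horseshoe (sect. 5).
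- **B.** It is not Liouville integrable with analytic constants of motion (sect. 6).
- **C.** With the Tulczyjew–Dixon constraint and $a=0$, there is again a horseshoe, and the known constants of motion are the only analytic ones invariant under rotations and time translations (sect. 7).
- **D.** With the constraint and any $a$, the system is not Liouville integrable with analytic constants of motion (sect. 7).

Throughout, constants of motion are taken to be independent of $t$ and $\varphi$, and periodicity refers to the motion with these co-ordinates removed.

## 2 Phase space and equations of motion

The variables $(x^\mu,\pi_\mu,\Sigma^{\mu\nu})$ have the non-vanishing brackets [2]

$$
\begin{aligned}
&\{x^\mu,\pi_\nu\}=\delta^\mu_\nu,\qquad \{\pi_\mu,\pi_\nu\}=\tfrac12\Sigma^{\kappa\lambda}R_{\kappa\lambda\mu\nu},\qquad
\{\Sigma^{\mu\nu},\pi_\lambda\}=\Gamma_{\lambda\kappa}{}^{\mu}\Sigma^{\nu\kappa}-\Gamma_{\lambda\kappa}{}^{\nu}\Sigma^{\mu\kappa},\\
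&\{\Sigma^{\mu\nu},\Sigma^{\kappa\lambda}\}=g^{\mu\kappa}\Sigma^{\nu\lambda}-g^{\mu\lambda}\Sigma^{\nu\kappa}-g^{\nu\kappa}\Sigma^{\mu\lambda}+g^{\nu\lambda}\Sigma^{\mu\kappa}.
\end{aligned}\tag{1}
$$

The signature is $(-+++)$, and the Riemann tensor has the sign opposite to that of Misner, Thorne and Wheeler. There are two Casimir functions, $I=\frac12\Sigma_{\mu\nu}\Sigma^{\mu\nu}$ and its dual. The hamiltonian is

$$
H=\frac{1}{2m}g^{\mu\nu}\pi_\mu\pi_\nu+\frac{\kappa}{4}R_{\mu\nu\kappa\lambda}\Sigma^{\mu\nu}\Sigma^{\kappa\lambda},\qquad \gamma\equiv-2m\kappa. \tag{2}
$$

The minimal hamiltonian has $\gamma=0$, and the special coupling singled out in ref. [2] is $\gamma=1$. We measure $\pi$, $\Sigma$ and $H$ per unit mass, write $u=\pi$, and define

$$
F_{\mu\nu}=R_{\mu\nu\kappa\lambda}\Sigma^{\kappa\lambda},\qquad \Phi_\mu=\frac{\gamma}{8}\,\Sigma^{\kappa\lambda}\Sigma^{\rho\sigma}\nabla_\mu R_{\kappa\lambda\rho\sigma}.
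$$

In matrix notation the equations of motion are

$$
\dot x=u,\qquad D_\tau u=\tfrac12Fu+\Phi,\qquad D_\tau\Sigma=-\tfrac{\gamma}{2}[\Sigma,F]. \tag{3}
$$

We also consider the same hamiltonian on the Tulczyjew–Dixon surface $\Sigma u=0$. At fixed small $I>0$ this is a ten-dimensional symplectic manifold [7,8]. Adding the constraint to $H$ with a multiplier gives

$$
\dot x=u-V,\qquad D_\tau u=\tfrac12F\dot x+\Phi,\qquad D_\tau\Sigma=-\tfrac{\gamma}{2}[\Sigma,F]-u\wedge V, \tag{4}
$$

where $(u\wedge V)^{\mu\nu}=u^\mu V^\nu-u^\nu V^\mu$ and $V$ lies in the image of $\Sigma$. Preservation of the constraint fixes $V$:

$$
\left(\tfrac12\Sigma F-u^2\right)V=\Sigma\left(\tfrac{1-\gamma}{2}Fu+\Phi\right). \tag{5}
$$

For $\gamma=0$ these are the exact pole-dipole equations studied in ref. [9], up to parametrization. In general $\gamma$ is the coefficient of the spin-induced quadrupole, which equals 1 for a black hole [7,8].

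## 3 Equatorial motion in Kerr space-time

The equator $\theta=\pi/2$ is a totally geodesic three-dimensional space-time, with unit normal $n$ and metric

$$
ds^2=-\frac{\Delta}{r^2}(dt-a\,d\varphi)^2+\frac{r^2}{\Delta}dr^2+\frac1{r^2}\left((r^2+a^2)d\varphi-a\,dt\right)^2,\qquad \Delta=r^2-2Mr+a^2.
$$

Its Killing vectors $\xi=\partial_t$ and $k=\partial_\varphi+a\partial_t$ satisfy

$$
k^2=r^2,\qquad k\cdot\xi=-a,\qquad \xi^2=-1+2M/r. \tag{6}
$$

Define a cross product by $(v_1\times v_2)\cdot v_3=\epsilon(v_1,v_2,v_3)$, with $\epsilon_{tr\varphi}=r$. It obeys $v_1\times(v_2\times v_3)=(v_1\cdot v_2)v_3-(v_1\cdot v_3)v_2$. Taking the exterior derivatives of the two Killing forms gives

$$
\nabla_vk=\xi\times v,\qquad \nabla_v\xi=\frac{M}{r^3}\,k\times v,\qquad r\nabla_vr=\epsilon(k,\xi,v). \tag{7}
$$

Commuting two derivatives on $k$ and $\xi$ then gives the tangential curvature, and $R_{\mu\nu}=0$ gives the components with two normal indices:

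$$
\begin{aligned}
&R(v_1,v_2,v_3,v_4)=G(v_1\times v_2,\,v_3\times v_4),\qquad R(n,v_1,n,v_2)=-G(v_1,v_2),\\
&G(v_1,v_2)=v_1\cdot Gv_2=\frac{3M}{r^5}(k\cdot v_1)(k\cdot v_2)-\frac{M}{r^3}\,v_1\cdot v_2 .
\end{aligned}\tag{8}
$$

Components with one normal index vanish by reflection symmetry.

The planar states, defined by $\theta=\pi/2$, $\pi_\theta=0$ and $\Sigma^{\theta\mu}=0$, are the fixed points of the reflection. They therefore form an invariant set. For these states we write $\Sigma v=s\times v$, so that $Fv=2v\times Gs$, and eqs. (3) become

$$
D_\tau u=u\times Gs+\tfrac{\gamma}{2}(\nabla G)(s,s),\qquad D_\tau s=\gamma\,s\times Gs. \tag{9}
$$

The constants of motion of ref. [2] are $H$, $I=-s^2$ and

$$
E=-\xi\cdot u-\frac{M}{r^3}\,k\cdot s,\qquad \ell=J-aE=k\cdot u+\xi\cdot s. \tag{10}
$$

The quantity to follow is $\sigma=-u\cdot s$, the spin component normal to the plane. By eqs. (9) it obeys the exact equation

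$$
\dot\sigma=(1-\gamma)\,\epsilon(u,s,Gs)-\tfrac{\gamma}{2}(\nabla_sG)(s,s). \tag{11}
$$

The right-hand side is quadratic in the spin, and cubic if $\gamma=1$. In both cases its leading effect can be computed on a geodesic with parallel-transported spin.

## 4 Homoclinic geodesics and spin transport

Parallel transport in Kerr space-time was solved by Marck [16], the equatorial homoclinic geodesics are described in ref. [17], and their corrections linear in spin in ref. [18]. We need a form of the solution in which the integrals of (11) can be done by residues.

Along an equatorial geodesic with $u^2=-1$, take a parallel orthonormal frame $(u,e_1,e_2)$ with $\epsilon(u,e_1,e_2)=1$. Identify vectors orthogonal to $u$ with complex numbers, so that $u\times$ is multiplication by $i$. Write $k=-\ell u+f$. Eqs. (6) and (7) give $\xi=Eu+i\dot f$ and

$$
\ddot f=-\frac{M}{r^3}f,\qquad |f|^2=r^2+\ell^2,\qquad \bar f\dot f=r\dot r+ic,\qquad c\equiv E\ell+a. \tag{12}
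$$

For a parallel vector $z$ orthogonal to $u$, put $X+iY=\bar zf=|z||f|e^{i\psi}$. Then $\dot\psi=c/(r^2+\ell^2)$, and

$$
\begin{aligned}
&k\cdot z=X,\qquad \epsilon(u,z,k)=Y,\qquad r\nabla_zr=\ell\dot X+EY,\\
&u\cdot\nabla_zk=-\dot X,\qquad (u\times z)\cdot\nabla_zk=E|z|^2 .
\end{aligned}\tag{13}
$$

Now set $y=1/r$ and $w=f/r$, and let a prime denote $d/d\lambda$ with $d\tau=r^2d\lambda$, so that $\dot r=-y'$. From (12) and $|\dot f|^2=E^2-1+2M/r$,

$$
y'^2=2by^3-\alpha y^2+2My+E^2-1,\qquad w''=(3by-\alpha)w, \tag{14}
$$

where $b=M\ell^2$ and $\alpha=\ell^2+2aE\ell+a^2$.

Take any unstable circular orbit $r=r_0=1/y_0$ with $E<1$. The cubic in (14) is then $2b(y-y_0)^2(y-y_1)$ with $0<y_1<y_0$. The double root implies

$$
\alpha=\frac{M}{y_0}+3by_0,\qquad\text{hence}\qquad \alpha^2\ge12Mb. \tag{15}
$$

We orient $\varphi$ so that $\ell>0$ and let $a$ have either sign, with $a<0$ for counter-rotating orbits. On the circular orbit (12) gives $\dot\psi^2=M/r_0^3$, so $c$ never vanishes. By continuity from $a=0$ it is positive.

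The homoclinic geodesic, with apastron at $\lambda=0$, is

$$
y=y_1+(y_0-y_1)\tanh^2\beta\lambda,\qquad \beta^2=\tfrac12b(y_0-y_1).
$$

On it the equation for $w$ is the reflectionless Pöschl–Teller equation $w''+(\nu^2+6\beta^2\,\mathrm{sech}^2\beta\lambda)w=0$, with $\nu^2=Mr_0$. Since $|w|$ tends to a constant and $\arg w$ increases, $w$ is the positive-frequency solution

$$
w=\mathcal N e^{i\nu\lambda}\left(3\tanh^2\beta\lambda-3iq\tanh\beta\lambda-1-q^2\right),\qquad q=\frac\nu\beta,\qquad
\mathcal N^2=\frac{1+\ell^2y_0^2}{(1+q^2)(4+q^2)}. \tag{16}
$$

We have chosen the frame so that $w(0)>0$.

Our integrands $W$ approach exponentially, as $\tau\to\pm\infty$, trigonometric polynomials without constant term. Let $\Psi_\pm$ be the zero-mean primitives of these polynomials, and define

$$
\int^*W\,d\tau=\lim_{L\to\infty}\left[\int_{-L}^{L}W\,d\tau-\Psi_+(L)+\Psi_-(-L)\right]. \tag{17}
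$$

This integral vanishes on the derivative of any function which approaches trigonometric polynomials with the same mean at both ends. In particular we may integrate by parts. We need the moments

$$
A_j=\int^*y^jw\,d\lambda,\quad B_j=\int^*y^jy'w\,d\lambda,\quad T_j=\int^*y^jw^2d\lambda,\quad U_j=\int^*y^jy'w^2d\lambda .
$$

The $A_j$ and $T_j$ are real, because $w(-\lambda)=\overline{w(\lambda)}$.

Integrate around a long rectangle of height $\pi/\beta$. Its vertical sides supply the boundary terms in (17), and it encloses a single pole, at $\lambda=i\pi/2\beta$. Thus $A_j$ is $2\pi i$ times the residue divided by $1-e^{-\pi q}$, and $T_j$ is $2\pi i$ times the residue divided by $1-e^{-2\pi q}$. With $\rho=\lambda-i\pi/2\beta$ and $\eta=\alpha^2/240-bM/20$, eqs. (14) give

$$
\begin{aligned}
y&=\frac{2}{b\rho^2}\left(1+\frac{\alpha}{12}\rho^2+\eta\rho^4+\dots\right),\\
w&=\frac{C_+}{\rho^2}\left(1+\frac{\alpha}{12}\rho^2+\Big(\frac{\alpha^2}{96}-\frac{3\eta}{2}\Big)\rho^4+\dots\right)
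+C_-\rho^3\left(1-\frac{\alpha}{28}\rho^2+\Big(\frac{\alpha^2}{2016}+\frac{\eta}{6}\Big)\rho^4+\dots\right),
\end{aligned}\tag{18}
$$

where all series in brackets are even in $\rho$. The Wronskian of $w(\rho)$ and $w(-\rho)$ is $-10\,C_+C_-$. Evaluating it from (16) at large $\rho$ gives

$$
C_+C_-=\tfrac{i\nu}{5}\,e^{-\pi q}\,(1+\ell^2y_0^2)\neq0 .
$$

Only the odd parts of $w$ and $w^2$ contribute to the residues. Hence $A_0=0$ and

$$
A_2=\frac{8\pi i\,C_-}{b^2(1-e^{-\pi q})}\neq0,\qquad
T_1=-\frac{4\pi\nu\,(1+\ell^2y_0^2)}{5b\,\sinh\pi q}\neq0, \tag{19}
$$

$$
\frac{A_4}{A_2}=\frac{4\alpha^2}{21b^2}-\frac{5M}{6b}>0,\qquad
\frac{T_3}{T_1}=\frac{4\alpha^2}{21b^2}-\frac{M}{3b}>0. \tag{20}
$$

The inequalities in (20) follow from (15).

Finally, eq. (12) implies $(1+\ell^2y^2)w'=(\ell^2yy'+ic)w$. Integration by parts gives

$$
jB_{j-1}+(j+3)\ell^2B_{j+1}=-icA_j,\qquad jU_{j-1}+(j+4)\ell^2U_{j+1}=-2icT_j .
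$$

The first relation at $j=0$ gives $B_1=0$. Also $U_0=0$, because $3by'w^2=[(3by-\alpha)w^2-w'^2]'$. Therefore

$$
15B_3+35\ell^2B_5=ic\left(\frac{A_2}{\ell^2}-5A_4\right),\qquad U_2=-\frac{2ic}{5\ell^2}\,T_1. \tag{21}
$$

## 5 Splitting of the separatrix

Put $s=\varepsilon\hat s$ and decompose $\hat s$ along and orthogonal to $u$. From now on $\sigma=-u\cdot\hat s$, and $z$ is the orthogonal part. Fix $\hat s^2$, and fix $E$ and $\ell$ at the values of a homoclinic geodesic. Outside the horizon $k$, $\xi$ and $\partial_r$ form a basis, so for small $\varepsilon$ eqs. (10) determine $u$ from $r$, $p=u^r$ and $\hat s$. Where $z\ne0$ we obtain a system in the variables $(r,p,\sigma,\psi)$ with three properties.

1. The equations and $H$ are analytic in $\varepsilon$, and for $\varepsilon\neq0$ the flow is hamiltonian. At $\varepsilon=0$ the pair $(r,p)$ performs the radial geodesic motion, $\sigma$ is constant and $\dot\psi>0$.
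2. The system is reversible under $(p,\psi)\to(-p,-\psi)$. This map is induced by the isometry $(t,\varphi)\to(-t,-\varphi)$ combined with $(\pi,\Sigma)\to(-\pi,-\Sigma)$.
3. One has $\dot\sigma=\varepsilon^NW_\varepsilon$ with $W_\varepsilon$ analytic in $\varepsilon$. By (11), $N=1$ for $\gamma\neq1$ and $N=2$ for $\gamma=1$.

For such a system fix $\sigma$ and define

$$
\mathcal M(\psi)=\int^*W_0\,d\tau, \tag{22}
$$

integrated along the homoclinic geodesic with phase $\psi$ at apastron. We show that *a simple zero of $\mathcal M$ implies, for all small $\varepsilon\ne0$, a hyperbolic periodic orbit with a transverse homoclinic orbit.* This is Melnikov's criterion [14], but we give the proof because the spin action vanishes with $\varepsilon$.

Start at $p=\psi=0$ with $r$ near $r_0$, and follow the flow until $\psi=\pi$. At $\varepsilon=0$ the final value of $p$ vanishes for $r=r_0$. Its derivative with respect to the initial $r$ is $\mu\sinh(\pi\mu/\omega)\neq0$, where $\mu$ is the instability rate of the circular orbit and $\omega^2=M/r_0^3$. The implicit function theorem gives an orbit $\Gamma_\varepsilon$ which meets the fixed set of the reversal twice, and is therefore periodic. Since $\partial H/\partial E\neq0$ on the circular orbit, a shift of $E$ of order $\varepsilon$ places $\Gamma_\varepsilon$ on the mass shell $H=-1/2$.

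At $\varepsilon=0$ the multipliers of $\Gamma_\varepsilon$ are $e^{\pm2\pi\mu/\omega},1,1$. The first two are simple and separated from the others. They define stable and unstable manifolds which depend smoothly on $\varepsilon$, including at $\varepsilon=0$, with uniform exponential convergence. These manifolds lie in a level set of $H$. For $\varepsilon\neq0$ that level is regular, and $\Gamma_\varepsilon$ is hyperbolic within it.

On the section $p=0$ near apastron $\partial H/\partial r\neq0$, so $(\sigma,\psi)$ are co-ordinates in the level set. The two manifolds meet the section in smooth graphs $\sigma^{u}(\psi,\varepsilon)$ and $\sigma^{s}(\psi,\varepsilon)$. Let $x^{u,s}(\tau)$ be the corresponding orbits, and $\Gamma_\mp(\tau)$ the solutions on $\Gamma_\varepsilon$ which they approach. Then exactly

$$
\sigma^u-\sigma^s=\varepsilon^N\!\int_{-\infty}^0\![W_\varepsilon(x^u)-W_\varepsilon(\Gamma_-)]d\tau
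+\varepsilon^N\!\int_0^\infty\![W_\varepsilon(x^s)-W_\varepsilon(\Gamma_+)]d\tau+\sigma(\Gamma_-(0))-\sigma(\Gamma_+(0)).
$$

On $\Gamma_\varepsilon$ the function $\varepsilon^{-N}\sigma$ is a periodic primitive of $W_\varepsilon$. Dividing by $\varepsilon^N$ and using dominated convergence, we recover the regularized integral (22) as $\varepsilon\to0$. The left-hand side is smooth in $(\psi,\varepsilon)$, so Taylor's theorem gives

$$
\sigma^u-\sigma^s=\varepsilon^N\left[\mathcal M(\psi)+O(\varepsilon)\right] \tag{23}
$$

together with its $\psi$-derivative. A simple zero of $\mathcal M$ therefore gives a transverse intersection. By the Smale–Birkhoff theorem [19], an iterate of the return map then has an invariant set on which it is conjugate to a shift on two symbols.

It remains to evaluate $\mathcal M$. For $\gamma\ne1$, eqs. (8), (11) and (13) give $W_0=3M(1-\gamma)(\sigma\ell+X)Y/r^5$, so that

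$$
\mathcal M=3M(1-\gamma)\,|z|\sin\psi\,\left(\sigma\ell A_2+|z|\,T_1\cos\psi\right). \tag{24}
$$

The slopes at $\psi=0$ and $\psi=\pi$ are proportional to $|z|T_1\pm\sigma\ell A_2$. By (19) they cannot both vanish. Thus there is a simple zero for every homoclinic geodesic and every spin with $z\neq0$.

For $\gamma=1$ we have $W_0=-\frac12(\nabla_{\hat s}G)(\hat s,\hat s)$. The terms containing $\nabla_uG$ are total derivatives. Up to order $|z|^2$ this leaves $-\frac12\sigma^2(\nabla_zG)(u,u)$, where by (13)

$$
(\nabla_zG)(u,u)=-3M\left[EY(y^5+5\ell^2y^7)+\ell\dot X(3y^5+5\ell^2y^7)\right].
$$

Integration by parts gives $\int^*\dot f(3y^5+5\ell^2y^7)\,d\tau=-(15B_3+35\ell^2B_5)$. With (21),

$$
\mathcal M=\tfrac32M\sigma^2|z|\,A_2\left[E+\frac c\ell-5a\ell\,\frac{A_4}{A_2}\right]\sin\psi+O(|z|^2). \tag{25}
$$

By (20) the square bracket is positive for $a\le0$. Every Kerr space-time has homoclinic geodesics with $a\le 0$ in our orientation. On these $\mathcal M$ has a simple zero whenever $|z|/|\sigma|$ is small and non-zero. This proves statement A for all $\gamma$.

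## 6 Conservation laws

Chaos on an invariant subset does not by itself exclude integrability of the whole system, so statement B needs a further argument.

Removing $t$ and $\varphi$ leaves a twelve-dimensional Poisson manifold with four Casimir functions: $E$, $J$, $I$ and the dual of $I$. Liouville integrability requires eight independent commuting constants of motion, these four included. We prove that at most seven can be analytic in a connected neighbourhood of the horseshoe.

Let $\Lambda$ be the flow-invariant set generated by the horseshoe. It lies in the three-dimensional invariant manifold defined by the vanishing of nine functions $\chi_1,\dots,\chi_9$. These are $\theta-\pi/2$, $\pi_\theta$, the three $\Sigma^{\theta\mu}$, and the deviations of $H,E,J,I$ from their values on $\Lambda$. Let $\mathcal P$ be a connected neighbourhood of $\Lambda$ in this manifold, and $\mathcal K$ the field of quotients of analytic functions on $\mathcal P$.

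First, the only flow-invariant elements of $\mathcal K$ are constants. The argument is Moser's [19]. Each point of $\Lambda$ is a limit of other points of $\Lambda$ along the stable, the unstable and the flow direction. If an analytic function vanishes on $\Lambda$, then so do its first derivatives, and by induction all its derivatives. It therefore vanishes on $\mathcal P$. Given an invariant quotient, choose a point of $\Lambda$ with dense orbit at which the denominator is non-zero. The numerator is a constant multiple of the denominator on that orbit, hence on $\Lambda$, hence on $\mathcal P$.

Now suppose that $C_1,\dots,C_8$ are independent commuting analytic constants of motion. Let $o_i$ be the order of vanishing of $C_i$ along $\mathcal P$, and $C_i^0\in\mathcal K[\chi]$ its leading homogeneous part. Following Ziglin [20], we arrange that the $C_i^0$ are algebraically independent over $\mathbb R$.

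To do so, give $\chi_a$ and $d\chi_a$ order one. The order of $dC_1\wedge\dots\wedge dC_8$ then exceeds $\sum o_i$ by a finite integer $\delta\ge0$. If the $C_i^0$ are dependent, take a relation $P(C^0)=0$ of minimal degree. We may take it homogeneous, of weight $o$ say, for the weights $o_i$. Choose $j$ with $\partial_jP\neq0$, and replace $C_j$ by $P(C)$, which has order greater than $o$. The wedge product is multiplied by $\partial_jP(C)$, whose order is exactly $o-o_j$ by minimality. So $\delta$ decreases, and the process ends after finitely many steps. The new functions are still independent commuting constants of motion.

The $C_i^0$ are then also algebraically independent over $\mathcal K$. Indeed, the flow induces a derivation of $\mathcal K[\chi]$ which preserves $\mathcal K$ and annihilates each $C_i^0$. Take a relation over $\mathcal K$ with the fewest terms and with one coefficient equal to 1. Its derivative is a shorter relation, and so is trivial. All coefficients are thus invariant, hence real constants, which is excluded. By the Jacobian criterion, the eight gradients $\partial C_i^0/\partial\chi_a$ are linearly independent.

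On the other hand, the lowest-order part of $\{C_i,C_j\}=0$ reads

$$
\sum_{a,b}\{\chi_a,\chi_b\}\big|_{\mathcal P}\;\frac{\partial C_i^0}{\partial\chi_a}\frac{\partial C_j^0}{\partial\chi_b}=0 .
$$

The $9\times9$ matrix $\{\chi_a,\chi_b\}|_{\mathcal P}$ has rank at least four. This is because $\{\theta,\pi_\theta\}=1$, $\{\theta,\Sigma^{\theta\mu}\}=0$, and $\{\Sigma^{\theta\mu},\Sigma^{\theta\nu}\}=g^{\theta\theta}\Sigma^{\mu\nu}$ is non-zero on $\mathcal P$. An isotropic subspace therefore has dimension at most $9-2=7$. This contradiction proves statement B.

## 7 Tulczyjew–Dixon dynamics

The chaotic orbits of sect. 5 have a non-zero mass dipole $\Sigma u$, so one might attribute the chaos to the choice of world line. We now show that the constraint $\Sigma u=0$ does not restore integrability.

Let $h$ be the closed conformal Killing–Yano tensor of Kerr space-time [21]. It satisfies $\nabla_\lambda h_{\mu\nu}=g_{\lambda\mu}\xi_\nu-g_{\lambda\nu}\xi_\mu$, and the Lorentz transformations it generates leave the Riemann tensor invariant. On the equator $h(v_1,v_2)=\epsilon(k,v_1,v_2)$ and $h(n,\cdot)=0$. Rüdiger's linear invariant is $Q=\frac12h_{\mu\nu}\Sigma^{\mu\nu}$. The invariance of the Riemann tensor gives $h_{\mu\nu}[\Sigma,F]^{\mu\nu}=0$, so eqs. (4) imply

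$$
\dot Q=-h(u,V)+O(\Sigma V). \tag{26}
$$

By (5) this is of order $\Sigma^2$, and of order $\Sigma^3$ if $\gamma=1$. With $\Sigma=\varepsilon\hat\Sigma$, the variable $Q/\varepsilon\ell$ therefore has derivative $\varepsilon^NW_\varepsilon$, with the same $N$ as before.

We evaluate $W_0$ on an equatorial geodesic. The general constrained spin is $\hat\Sigma=-\sigma\,e_1\wedge e_2+n\wedge z$, with $z$ tangential and orthogonal to $u$, and $Q/\varepsilon\ell=\sigma$. For any vector $v$,

$$
-h(u,\hat\Sigma v)=\sigma\,f\cdot v+Y\,n\cdot v. \tag{27}
$$

Below $F$ and $\Phi$ are evaluated on $\hat\Sigma$.

For $\gamma\neq1$ we insert $v=\frac{1-\gamma}{2}Fu$, where $Fu=2\sigma\,u\times Gu-2G(u,z)\,n$. The first term is orthogonal to $f$. Hence $W_0=-3M(1-\gamma)XY/r^5$ and

$$
\mathcal M=-\tfrac32M(1-\gamma)\,|z|^2\,T_1\sin2\psi. \tag{28}
$$

For $\gamma=1$ we insert $v=\Phi$. By (8) its tangential part is $\frac12[\sigma^2(\nabla G)(u,u)-(\nabla G)(z,z)]$. Its normal part is $-\sigma(\nabla_nR)(e_1,e_2,n,z)$, which the Bianchi identity turns into tangential derivatives. Using (12) and (13), and writing $\simeq$ for equality up to total derivatives,

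$$
\begin{aligned}
f\cdot\Phi&=(k+\ell u)\cdot\Phi\simeq\frac{3M}{r^5}\,X(\ell\dot X+EY),\\
n\cdot\Phi&=\sigma\left[(\nabla_{e_1}G)(e_2,z)-(\nabla_{e_2}G)(e_1,z)\right]
=3M\sigma\left[\frac{5a\ell X}{r^7}-\frac{EX+\ell\dot Y}{r^5}\right].
\end{aligned}
$$

Therefore $W_0\simeq3M\sigma\,[(X\dot X-Y\dot Y)/r^5+5aXY/r^7]$. Since $\int^*y^5f\dot f\,d\tau=-\frac52U_2$, eq. (21) gives

$$
\mathcal M=-\tfrac32M\sigma|z|^2\,T_1\left[\frac{2c}{\ell^2}-5a\,\frac{T_3}{T_1}\right]\sin2\psi. \tag{29}
$$

By (20) the square bracket is positive for $a\le0$.

**Schwarzschild space-time.** Fix $E$, $I$ and the magnitude $\ell$ of the total angular momentum. Reduce by rotations, bringing each state to $\theta=\pi/2$, $u^\theta=0$, $u^\varphi>0$. The remaining variables $(r,p,Q/\varepsilon\ell,\psi)$ have properties 1–3 of sect. 5, with the same reversal. The functions (28) and (29) have simple zeros when $z\ne0$, provided $\sigma\neq0$ in the second case. So there is a horseshoe.

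Transverse intersections persist for an open set of values of $(H,E,\ell,I)$. By Moser's argument, every invariant constant of motion analytic near these horseshoes is functionally dependent on those four. This proves statement C.

**Kerr space-time.** At fixed $E$, $J$ and $I$ there are now three degrees of freedom. We use the theorem of Morales-Ruiz and Ramis [22]: if an analytic hamiltonian system has a complete set of independent commuting meromorphic integrals near a non-constant complex solution curve, then the identity component of the differential Galois group of the variational equation along that curve is abelian. The application to homoclinic loops follows an idea of ref. [23].

Choose a homoclinic geodesic, with $a\le0$ if $\gamma=1$. The equatorial states with aligned spin, $z=0$ and $\sigma>0$, form an invariant $(r,p)$-plane. For small $\varepsilon$ this plane contains a saddle, with exponents $\pm\mu$, and a homoclinic loop. The four normal variables $x_\perp=(\theta-\pi/2,\pi_\theta,z)$ are odd under reflection, so their variational equation decouples. At the saddle its eigenvalues are $\pm i\omega_1$ and $\pm i\omega_2$, where

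$$
\omega_1^2=\frac{M}{r_0^3}+O(\varepsilon),\qquad \omega_2^2=\frac{M}{r_0^3}\left(1+\frac{3\ell^2}{r_0^2}\right)+O(\varepsilon).
$$

These are the precession and vertical frequencies. They are distinct, and hence remain real for small $\varepsilon$.

Suppose there were three independent commuting constants of motion, analytic near the loop and the saddle. They would extend to a complex neighbourhood. This contains a complex solution curve made of a strip around the loop and two punctured discs, with co-ordinates $e^{\mp\mu\tau}$. The punctures are regular singular points of the normal variational equation. Each of the two local monodromy matrices has four distinct positive eigenvalues $e^{\pm2\pi\omega_j/\mu}$. Each thus generates a group with connected Zariski closure, and lies in the identity component of the Galois group. By the theorem the two matrices commute, so they have the same eigenvectors.

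These eigenvectors are the solutions with a single asymptotic frequency at the corresponding end. At $\varepsilon=0$ the solution with frequency $\omega_1$ at $\tau\to+\infty$ is pure spin precession. It has $\bar z=1$ and $z=0$ in the complexified parallel frame, and it has the same frequency at $\tau\to-\infty$. By continuity, for small $\varepsilon$ there would be a solution $x_\perp(\tau)$ behaving as $e^{i\omega_1\tau}$ at both ends.

To exclude it, normalize $I=\varepsilon^2$ and consider

$$
\mathcal Q=\frac Q\varepsilon-\frac{\ell}{\sqrt{-2H}}+\frac{\varepsilon E}{2H},\qquad \dot{\mathcal Q}=\ell\,\varepsilon^NW_\varepsilon .
$$

Expand $\mathcal Q=\mathcal Q_0(r,p)+\mathcal Q_2(x_\perp,x_\perp)+\dots$ in the normal variables. On the aligned plane $s=\varepsilon u/\sqrt{-u^2}$ and $u^2=2H+O(\varepsilon^2)$, so eqs. (10) give $\mathcal Q_0=O(\varepsilon^2)$. Let $K_2$ be the part of $(\dot r,\dot p)$ quadratic in $x_\perp$. Along solutions of the variational equation,

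$$
\frac{d}{d\tau}\mathcal Q_2(x_\perp,x_\perp)=\ell\,\varepsilon^N\,W_{\varepsilon,2}(x_\perp,x_\perp)-K_2(x_\perp,x_\perp)\cdot\nabla\mathcal Q_0, \tag{30}
$$

where $W_{\varepsilon,2}$ is the quadratic part of $W_\varepsilon$. On our solution $K_2=O(\varepsilon)$, because at $\varepsilon=0$ the spin does not act on the orbit. The last term is therefore $O(\varepsilon^3)$.

Every term in (30) is $e^{2i\omega_1\tau}$ times a function converging exponentially at both ends, uniformly in $\varepsilon$. The regularized integral of the left-hand side is zero. That of the right-hand side is $\ell\varepsilon^N$ times the coefficient of $|z|^2e^{2i\psi}$ in $\mathcal M$, plus $O(\varepsilon^{N+1})$. By (28) and (29) this coefficient does not vanish, which is a contradiction.

The argument holds for an open set of values of $E$ and $J$. Hence the ten-dimensional system has no five independent commuting constants of motion, including $H$, $E$ and $J$, which are analytic in a region containing these loops. This proves statement D.

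**Higher multipoles.** Add to $H$ any analytic term which is invariant under the isometries and under $(\pi,\Sigma)\to(-\pi,-\Sigma)$. If it is of order $\Sigma^3$ for $\gamma\ne1$, or of order $\Sigma^4$ for $\gamma=1$, it changes neither $W_0$ nor any other step. Statements A–D then remain true.

One further case follows from a result of ref. [8]. Take $\gamma=1$ and add a spin-induced octupole with coefficient $\kappa_3$, normalized to 1 for a black hole. It is shown there that for $\kappa_3=1$ an explicit cubic correction makes $Q$ conserved through order $\Sigma^3$. So $W_0$, which is affine in $\kappa_3$, is a total derivative at $\kappa_3=1$. Eq. (29) is therefore multiplied by $1-\kappa_3$, and statements C and D hold for all $\kappa_3\neq1$.

## 8 Conclusions

The constants of motion found in ref. [2] cannot be completed to an integrable analytic system in any subextremal Kerr space-time, whatever the gravimagnetic ratio. The special value $\kappa=-1/2m$ only postpones the splitting of the separatrix from second to third order in the spin. Under the Tulczyjew–Dixon constraint, the chaos observed numerically in ref. [9] is present at arbitrarily small spin. In addition, the black-hole values of the quadrupole and octupole are necessary for integrability, with no assumption on the form of the constants beyond analyticity.

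The size of the effect is explicit. In Schwarzschild space-time

$$
q^2=\frac{4(r_0-3M)}{6M-r_0},\qquad 4M<r_0<6M,
$$

and the constrained splitting contains the factor $1/\sinh\pi q$. This factor is below $0.024$ on the whole separatrix, and exponentially small near the innermost stable circular orbit. That helps to explain why the chaos is hard to detect at small spin.

Some questions remain open. We have not estimated the range of spins covered by the proofs, nor the measure of the chaotic set. For the constrained system with $a\neq0$ we have proved non-integrability, but have not constructed a horseshoe. Bodies with both the quadrupole and the octupole of a black hole are not covered. For those with black-hole multipoles through quartic order, an analytic proof of the quintic obstruction found numerically in ref. [8] is still lacking.
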